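\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf G}
\newcommand{\Mbf}{\mathbf M}
\newcommand{\Lbf}{\mathbf L}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\hfrak}{\mathfrak h}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\lfrak}{\mathfrak l}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
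\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\metric}{\mathrm d}
\newcommand{\norm}[1]{\|#1\|}

\title[A sharp closing lemma]{A sharp closing lemma for unipotent flows and polynomial trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a closing lemma for unipotent flows on arithmetic quotients with the optimal dependence on the length of the orbit, with no perfectness assumption, and with no exceptional case for normal subgroups. It follows from a Remez-type inequality, valid over the real and $p$-adic numbers, which describes when a polynomial trajectory can concentrate near an algebraic subvariety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closing lemma says that an orbit whose returns are in special position has to follow a periodic orbit. For unipotent flows, statements of this kind provide the first step in proofs of effective density and equidistribution. The most general one known to us is due to Lindenstrauss, Margulis, Mohammadi, Shah, and Wieser \cite{LMMSW}. It concerns arithmetic quotients of perfect real groups, and returns whose displacements almost normalize a given Lie algebra. Its proof combines an effective {\L}ojasiewicz inequality with the avoidance principle of \cite{LMMS}. It is used by Wieser \cite{Wieser} for periodic orbits of semisimple groups and by Lin \cite{Lin} for unipotent orbits. A $p$-adic variant is proved in \cite[\S7]{ELMW}.

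Here we obtain a sharp form of this result by a different method. The method also allows the normalizer to be replaced by any subvariety, and the unipotent orbit by any polynomial trajectory.

\medskip

Our notation follows \cite{LMMSW}. The class $\Hcal$ consists of the connected $\Q$-subgroups of $\SL_N$ with unipotent radical, the trivial group included. Let $\G\in\Hcal$, let $G=\G(\R)$ have Lie algebra $\gfrak$, and let $\Gamma<G\cap\SL_N(\Z)$ be a lattice. Let $u_t=\exp(tz)$, where $z\in\gfrak$ is a nilpotent unit vector. We use the standard Euclidean norm on $\Mat_N(\R)$ and its exterior powers, and put $|g|=\max\{\norm g,\norm{g^{-1}}\}$.

For $\Mbf\in\Hcal$ we write $M=\Mbf(\R)$ and $\mfrak$ for its Lie algebra. Let $v_M$ be a primitive integral vector in the line $\wedge^{\dim\mfrak}\mfrak$, so that $v_M=\pm1$ for the trivial group, and set
\[
\height(\Mbf)=\norm{v_M},\qquad \eta_M(g)=\Ad(g^{-1})v_M .
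\]
If $\Mbf<\G$, then $\Gamma Mg$ is a periodic orbit of $g^{-1}Mg$ in $\Gamma\backslash G$. The distance from $z$ to the Lie algebra of $g^{-1}Mg$ equals $\norm{z\wedge\eta_M(g)}/\norm{\eta_M(g)}$.

For subspaces $\hfrak,\hfrak'\subset\gfrak$ of the same dimension $r\ge1$, let $\metric(\hfrak,\hfrak')$ be the angle between the lines $\wedge^r\hfrak$ and $\wedge^r\hfrak'$. The failure of a subspace $\mathfrak s$ to normalize $\hfrak$ is measured by
\[
\Delta(\mathfrak s,\hfrak)=\max\{\dist([y,y'],\hfrak): y\in\mathfrak s,\ y'\in\hfrak,\ \norm y\le1,\ \norm{y'}\le1\}.
\]
Thus $\Delta(\gfrak,\hfrak)=0$ exactly when $\hfrak$ is an ideal.

\begin{theorem}\label{thm:one}
There is a constant $A>1$, depending only on $N$, for which the following holds. Let $\hfrak\subset\gfrak$ be a nonzero linear subspace, let $S\ge2$, $T>0$, $\delta\ge0$, and let $g\in G$ with $|g|\le S$. Assume that a measurable set $\Ecal\subset[-T,T]$ satisfies:
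\begin{enumerate}[(a)]
\item $|\Ecal|\ge T/S$.
\item For all $s,t\in\Ecal$, some $h_{st}\in u_{-s}g^{-1}\Gamma gu_t$ has
\[
\norm{h_{st}}\le S\qquad\text{and}\qquad \metric(\Ad(h_{st})\hfrak,\hfrak)\le\delta .
\]
\end{enumerate}
Then $\G$ has a subgroup $\Mbf\in\Hcal$ with the three properties below.
\begin{enumerate}[(1)]
\item For all $t\in[-T,T]$,
\[
\norm{\eta_M(gu_t)}\le S^A\qquad\text{and}\qquad\norm{z\wedge\eta_M(gu_t)}\le S^AT^{-1}.
\]
\item $\Delta(\Ad(g^{-1})\mfrak,\hfrak)\le S^A\delta$.
\item For $|t|\le S^{-A}T$ there is $k_t\in G$ with $gu_t\in Mgk_t$ and $\norm{k_t-1}\le S^A|t|/T$.
\end{enumerate}
In particular, $\Mbf$ is nontrivial if $T>S^A$, and $\Mbf\ne\G$ if $\Delta(\gfrak,\hfrak)>S^A\delta$.
\end{theorem}

In \cite[Thm.~1.1]{LMMSW} the group $\G$ is perfect, and $\hfrak$ is a proper subalgebra such that $\hfrak+\mathrm{rad}(\gfrak)$ is not a proper ideal. The parameters there are $\delta=R^{-1}$, $T>R$, and $S$ a small power of $R$. The conclusion is a dichotomy. Either (1) holds for a nontrivial proper $\Mbf$, with $T^{-1/A}$ in place of $T^{-1}$, or $z$ is within $R^{-1/A}$ of the Lie algebra of a proper normal subgroup. Theorem~\ref{thm:one} improves on this as follows; see \S\ref{sec:compare} for the deduction.
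\begin{itemize}
\item The second alternative, which says nothing about the orbit, is removed.
\item The exponent of $T$ is $-1$, which is optimal (Example~\ref{ex:T}).
\item $\G$ need not be perfect, and $\hfrak$ need not be a subalgebra. The remaining condition $\Delta(\gfrak,\hfrak)>S^A\delta$ is sharp up to the power of $S$ (Example~\ref{ex:h}).
\item No constant depends on $\G$ or $\Gamma$, and (2) relates $\Mbf$ to $\hfrak$.
\end{itemize}
Example~\ref{ex:h} also shows that for $\G=\SL_2\ltimes\mathbb G_a^2$ the constant $E$ of \cite[Thm.~1.1]{LMMSW} has to be allowed to depend on $\hfrak$. This does not affect semisimple groups, or applications in which $\hfrak$ is fixed.

\medskip

The next theorem covers unipotent groups of any dimension, and includes the setting of \cite[Thm.~1.2]{LMMSW}. A \emph{polynomial trajectory of degree at most $D$} is a map $\phi\colon[-1,1]^d\to G$ whose matrix entries are polynomials of degree at most $D$. Its \emph{velocities} are $\xi_i=\phi^{-1}\partial_i\phi$. We write $\mu$ for normalized Lebesgue measure on the cube.

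\begin{theorem}\label{thm:poly}
There is $A>1$, depending only on $N,D,d$, for which the following holds. Let $\hfrak,S,\delta$ be as above. Let $\phi$ be a polynomial trajectory of degree at most $D$ such that $g=\phi(0)$ has $|g|\le S$. Let $\Ecal\subset[-1,1]^d$ be measurable with $\mu(\Ecal)\ge S^{-1}$, and assume that for all $s,t\in\Ecal$ some $h_{st}\in\phi(s)^{-1}\Gamma\phi(t)$ satisfies the two inequalities in \textup{(b)}. Then $\G$ has a subgroup $\Mbf\in\Hcal$ such that:
\begin{enumerate}[(1)]
\item $\norm{\eta_M(\phi(t))}\le S^A$ and $\norm{\xi_i(t)\wedge\eta_M(\phi(t))}\le S^A$ for all $t$ and $i$.
\item $\Delta(\Ad(g^{-1})\mfrak,\hfrak)\le S^A\delta$.
\item For $\norm t\le S^{-A}$ there is $k_t\in G$ with $\phi(t)\in Mgk_t$ and $\norm{k_t-1}\le S^A\norm t$.
\end{enumerate}
\end{theorem}

\medskip

Both theorems come from a statement in which no subspace $\hfrak$ appears. We formulate it at several places at once. Let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$, let $\Q_\Sigma=\prod_{p\in\Sigma}\Q_p$, and let $\Z_\Sigma$ be the ring of $\Sigma$-integers. At finite places we use maximum norms, and $|g|=\max_p|g_p|$ for $g\in\SL_N(\Q_\Sigma)$. Put
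\[
\Omega=[-1,1]^{d_\infty}\times\prod_{p\in\Sigma\setminus\{\infty\}}\Z_p^{d_p},\qquad d=\sum_{p\in\Sigma}d_p\ge1,
\]
with its natural probability measure $\mu$. A polynomial trajectory is now a map $\phi=(\phi_p)\colon\Omega\to\SL_N(\Q_\Sigma)$ in which $\phi_p$ is polynomial in the $d_p$ variables belonging to $p$. Its velocities are $\xi_{p,i}=\phi_p^{-1}\partial_i\phi_p$.

\begin{theorem}\label{thm:main}
There is $A>1$, depending only on $N,D,d,\#\Sigma$, for which the following holds. Let $S\ge2$ be at least as large as every prime in $\Sigma$. Let $\phi$ be a polynomial trajectory of degree at most $D$, and let $\Ecal\subset\Omega$ be measurable with $\mu(\Ecal)\ge S^{-1}$. Let $t\mapsto\gamma_t\in\SL_N(\Z_\Sigma)$ be a measurable map on $\Ecal$ such that
\[
b_t=\gamma_t\phi(t)\quad\text{satisfies}\quad|b_t|\le S .
\]
Then there are a group $\Mbf\in\Hcal$ with $\height(\Mbf)\le S^A$, a set $\Ecal'\subset\Ecal$ with $\mu(\Ecal')\ge S^{-A}$, and $t_0\in\Ecal'$ such that $\psi=\gamma_{t_0}\phi$ has the following properties.
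\begin{enumerate}[(1)]
\item $b_t\in\Mbf(\Z_\Sigma)\psi(t)$ for all $t\in\Ecal'$.
\item For all $t\in\Omega$, $p\in\Sigma$ and $i\le d_p$,
\[
\norm{\eta_M(\psi_p(t))}_p\le S^A\qquad\text{and}\qquad\norm{\xi_{p,i}(t)\wedge\eta_M(\psi_p(t))}_p\le S^A .
\]
\item For every $p\in\Sigma$, every polynomial $P$ on $\Mat_N(\Q_p)$ of degree at most $D$, and every $b\in\Mbf(\Q_p)\psi_p(\Omega)$,
\[
|P(b)|_p\le(S|b|)^A\,\sup_{t\in\Ecal}|P(b_{t,p})|_p .
\]
The same bound holds for the derivative $\mathrm dP_b(yb)$, for all $y$ in the Lie algebra of $\Mbf(\Q_p)$ with $\norm y_p\le1$.
\end{enumerate}
\end{theorem}

So any equation of bounded degree that the returns $b_t$ approximately satisfy also holds approximately along a family of periodic orbits, and this family carries the whole trajectory. The group $\Mbf$ does not depend on the equation, and the estimate is linear in the error. One consequence is that the points of a unipotent orbit are in general position unless a periodic orbit prevents it. Put $\norm P_G=\sup\{|P(h)|:h\in G,\ \norm{h-1}\le1\}$.

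\begin{corollary}\label{cor:general}
There is $A>1$, depending only on $N$ and $D$, such that for all $g\in G$, $T>0$ and $S\ge2$ at least one of the following holds.
\begin{enumerate}[(1)]
\item A proper subgroup $\Mbf<\G$ of class $\Hcal$ satisfies Theorem~\ref{thm:one}\textup{(1)}.
\item For every real polynomial $P$ of degree at most $D$, the set of $t\in[-T,T]$ for which some $b\in\Gamma gu_t$ has $|b|\le S$ and $|P(b)|<S^{-A}\norm P_G$ has measure less than $T/S$.
\end{enumerate}
\end{corollary}

The exponents $A$ can be computed from the proof, but they are large and we do not optimize them. We prove nothing about non-arithmetic lattices. There, thin stabilizers with large critical exponent form a further obstruction; see Solan \cite{Solan}.

\medskip

The proof uses neither the avoidance principle nor a {\L}ojasiewicz inequality. We send a matrix to the vector of its monomials of degree at most $D$, which turns polynomials into linear forms. We then look for a rational subspace on which all these forms are controlled by their values at the returns. Either many of the $\gamma_t$ move the subspace to the same place, and its stabilizer yields $\Mbf$, or the subspace can be enlarged.

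The stopping time argument behind this dichotomy is modelled on the non-divergence proofs of Margulis \cite{Margulis} and Kleinbock and Margulis \cite{KM}. The use of polynomial growth in a representation is that of the linearization method of Dani and Margulis \cite{DM}. Qualitative forerunners of Theorem~\ref{thm:main} are Shah's theorem on polynomial trajectories \cite{Shah} and the analysis of invariant measures charging a subvariety by Margulis and Tomanov \cite[\S3]{MT}. Spaces of polynomials of bounded degree are used for other purposes in \cite[\S2]{LMMSW} and in Xing's work on $\SL_3$ \cite{Xing}.

Section~\ref{sec:prelim} collects standard facts on polynomials, heights and characters. The subspace is constructed in \S\ref{sec:subspace}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:main}. The other statements and the examples are in \S\ref{sec:closing}.

\subsection*{Conventions}
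The symbol $\star$ stands for a positive constant that depends only on $N,D,d,\#\Sigma$ and may change at each occurrence. It is used as an exponent of numbers $\ge2$, so it also absorbs multiplicative constants.

Groups and Lie algebras act on the right; in particular $\eta_M(g)=v_M\cdot g$. The representations of $\SL_N$ that occur come from a finite list determined by $N$ and $D$. Each has a basis in which its matrix coefficients are integral polynomials. Hence $g$ changes norms by a factor of at most $(2|g|)^\star$. For a rational subspace $W$ and $g\in\SL_N(\Q_p)$ we abbreviate $(W\otimes\Q_p)\cdot g$ to $W\cdot g$. We drop the index $p$ from norms when it is clear.

\section{Polynomials, heights, and characters}\label{sec:prelim}

\subsection{The Remez inequality}
A \emph{box of level $n\ge0$} is the product of one of the $2^{nd_\infty}$ dyadic subcubes of $[-1,1]^{d_\infty}$ with a coset of $p^n\Z_p^{d_p}$ for each finite $p\in\Sigma$. Up to null sets, the boxes of each level partition $\Omega$, and two boxes are nested or disjoint. A box $B$ of level $n\ge1$ lies in a unique box of level $n-1$, its \emph{parent}. The parent has measure $\kappa\mu(B)$, where $\kappa=2^{d_\infty}\prod_{p\neq\infty}p^{d_p}$.

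\begin{lemma}\label{lem:remez}
Let $K\ge2$, let $B$ be a box, and let $\Fcal\subset B$ be measurable with $\mu(\Fcal)\ge K^{-1}\mu(B)$. Let $f_1,\dots,f_r$ be vector-valued polynomials, each in the variables of a single place $p$ and with coefficients in $\overline\Q_p$. Assume that $r$, the degrees, and the dimensions of the targets are at most $\star$. Then
\[
\prod_{j}\sup_B\norm{f_j}\le K^\star\sup_{t\in\Fcal}\prod_j\norm{f_j(t)} .
\]
If $B=\Omega$ and $r=1$, the same bound holds for the coefficients of $f_1$, and hence for its partial derivatives on $\Omega$.
\end{lemma}

\begin{proof}
After an affine change of variables, $B=\Omega$. First let $r=1$. We may assume that $f=f_1$ is scalar of degree at most $n$ and, passing to a slice, that there are no variables at other places.

In one variable, an open ball of radius $\varrho$ has measure at most $\varrho$. So $\Fcal$ contains $n+1$ points at mutual distances at least $1/((n+1)K)$, and Lagrange interpolation bounds the coefficients of $f$ by $K^\star\sup_\Fcal|f|$. In several variables, single out one coordinate. The values of the other coordinates over which the fibre of $\Fcal$ has measure at least $1/(2K)$ form a set of measure at least $1/(2K)$. On this set the coefficients of $f$, viewed as a polynomial in the chosen coordinate, are at most $K^\star\sup_\Fcal|f|$. Induction on the number of variables finishes the case $r=1$.

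Now apply that case with $2rK$ in place of $K$. It shows that, for a suitable exponent, each set $\{\norm{f_j}<K^{-\star}\sup_\Omega\norm{f_j}\}$ has measure less than $1/(2rK)$. Some point of $\Fcal$ lies in none of these $r$ sets, and the lemma follows.
\end{proof}

\subsection{Rational subspaces}
For a subspace $W\subset\Q^n$, let $w_W$ be a primitive integral vector in $\wedge^{\dim W}W$, and let $\height(W)=\norm{w_W}_\infty$. Note that $\norm{w_W}_p\ge1$ at every place. The height of a $\Q$-group is the height of its Lie algebra.

\begin{lemma}\label{lem:height}
Let $K\ge2$ and $n\le\star$.
\begin{enumerate}[(i)]
\item A subspace of height at most $K$ has a basis of integral vectors of norm at most $K^\star$. A subspace spanned by integral vectors of norm at most $K$ has height at most $K^\star$.
\item If $W$ is the kernel of an integral matrix $J$ with entries at most $K$, then $\height(W)\le K^\star$. Moreover $\dist(y,W\otimes\Q_p)\le K^\star\norm{Jy}_p$ for all $p$ and $y\in\Q_p^n$.
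\end{enumerate}
\end{lemma}

\begin{proof}
The contractions of $w_W$ with products of $\dim W-1$ coordinate forms span $W$, and their entries are coordinates of $w_W$ up to sign. The wedge of an integral basis of $W$ is a nonzero integer multiple of $w_W$. This gives (i). For (ii), apply Cramer's rule to a nonsingular submatrix of $J$ of maximal size. Its determinant is a nonzero integer of size at most $K^\star$, so it has absolute value at least $K^{-\star}$ at every place.
\end{proof}

Write $c(w)=\prod_{p\in\Sigma}\norm{w}_p$. Then $c(w_W)=\height(W)$, and $c$ is unchanged by multiplication by units of $\Z_\Sigma$. If $W$ lies in one of our representations and $\gamma\in\SL_N(\Z_\Sigma)$, then $w_W\cdot\gamma$ is primitive over $\Z_\Sigma$, and so
\begin{equation}\label{eq:unit}
w_W\cdot\gamma\in\Z_\Sigma^\times\,w_{W\cdot\gamma}.
\end{equation}

Finally, let $Y\subset\Q_p^n$ be a subspace and $0\ne w\in\wedge^{\dim Y}Y$. For a vector $y$ and a linear form $P$,
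\begin{equation}\label{eq:wedge}
\norm{y\wedge w}=\dist(y,Y)\norm w,\qquad\norm{\iota_Pw}=\norm{P|_Y}\,\norm w .
\end{equation}
Here $\iota_P$ is contraction with $P$, and $\norm{P|_Y}$ is the operator norm. To check this, compute in a basis of $\Q_p^n$ that extends a basis of $Y$ and is orthonormal (for $p=\infty$) or a $\Z_p$-basis of $\Z_p^n$ (for finite $p$).

\subsection{The class $\Hcal$ part of a $\Q$-group}
Let $\Lbf<\SL_N$ be a connected $\Q$-group with Lie algebra $\lfrak$. Its derived group and unipotent radical generate its largest subgroup of class $\Hcal$, denoted $\Lbf^\Hcal$ as in \cite{LMMS}. Groups of class $\Hcal$ have no nontrivial characters. Each $\Lbf$-invariant subspace $Y\subset\overline\Q^N$ gives a character $h\mapsto\det(h|_Y)$ of $\Lbf$. Let $\Xcal(\Lbf)$ be the set of characters that arise in this way. It is stable under the Galois group of $\Q$.

\begin{lemma}\label{lem:classH}
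We have $\#\Xcal(\Lbf)\le2^N$, and $\Lbf^\Hcal$ is the identity component of $\bigcap_{\chi\in\Xcal(\Lbf)}\ker\chi$. Moreover, $\height(\Lbf^\Hcal)\le(2\,\height(\Lbf))^\star$.
\end{lemma}

\begin{proof}
Fix a composition series of the $\Lbf$-module $\overline\Q^N$. By the Jordan--H\"older theorem, every $\chi\in\Xcal(\Lbf)$ is the product of the determinants on some of the composition factors. This gives the count.

Write $\Lbf=\mathbf Z\Lbf^\Hcal$, where the torus $\mathbf Z$ is the connected center of a Levi subgroup. It acts by scalars on each composition factor and faithfully on their direct sum. The determinant on each factor is a quotient of two elements of $\Xcal(\Lbf)$. Hence only finitely many elements of $\mathbf Z$ lie in all the kernels, which proves the second claim.

The form $\mathrm{tr}(yy')$ is nondegenerate on the Lie algebra of any reductive subgroup of $\SL_N$. Its kernel $\mathfrak n$ on $\lfrak$ is therefore the Lie algebra of the unipotent radical, and $\Lbf^\Hcal$ has Lie algebra $[\lfrak,\lfrak]+\mathfrak n$. The height bound follows from Lemma~\ref{lem:height}.
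\end{proof}

To pass to identity components we use a classical consequence of Skolem's $\ell$-adic method.

\begin{lemma}\label{lem:cong}
Let $\ell\notin\Sigma$ be an odd prime, and let $\mathbf H<\SL_N$ be a $\Q$-group. If $\gamma\in\mathbf H(\Z_\Sigma)$ and $\gamma\equiv1\pmod\ell$, then $\gamma\in\mathbf H^\circ$.
\end{lemma}

\begin{proof}
Let $f$ be a rational polynomial vanishing on $\mathbf H^\circ$. The function $n\mapsto f(\gamma^n)=f(\exp(n\log\gamma))$ is given by a power series converging on $\Z_\ell$. It vanishes at all multiples of $[\mathbf H:\mathbf H^\circ]$, so it vanishes identically. Take $n=1$.
\end{proof}

\section{Rational subspaces controlled by the returns}\label{sec:subspace}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}. For a polynomial $P$ over $\Q_p$ we write $\norm P_\Ecal=\sup_{t\in\Ecal}|P(b_{t,p})|_p$.

For a matrix $h$, let $\ev(h)$ be the vector of all monomials of degree at most $D$ in the entries of $h$. Let $V$ be the rational vector space with these coordinates. Expanding the monomials of a product gives a representation of $\SL_N$ on $V$ with
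\[
\ev(h)\cdot g=\ev(hg).
\]
We identify a polynomial $P$ of degree at most $D$ over $\Q_p$ with the linear form on $V\otimes\Q_p$ that sends $\ev(h)$ to $P(h)$.

\begin{definition}
Let $K\ge S$. A pair $(W,\Fcal)$, consisting of a rational subspace $W\subset V$ and a measurable set $\Fcal\subset\Ecal$, is \emph{$K$-admissible} if
\[
\ev(1)\in W,\qquad\height(W)\le K,\qquad\mu(\Fcal)\ge K^{-1},
\]
and if for all $t\in\Fcal$, all $p\in\Sigma$ and all $P$ of degree at most $D$ over $\Q_p$,
\begin{equation}\label{eq:adm}
\norm{P|_{W\cdot b_{t,p}}}\le K\norm P_\Ecal .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:subspace}
There is an $S^\star$-admissible pair $(W,\Fcal)$ such that the subspace $W\cdot\gamma_t$ is the same for all $t\in\Fcal$.
\end{proposition}

The proposition is obtained by iterating the following lemma, which is the heart of the paper.

\begin{lemma}\label{lem:step}
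Let $(W,\Fcal)$ be $K$-admissible. Then one of the following holds.
\begin{enumerate}[(1)]
\item $W\cdot\gamma_t$ is constant on a subset of $\Fcal$ of measure at least $K^{-\star}$.
\item There is a $K^\star$-admissible pair $(W',\Fcal')$ with $\dim W'=\dim W+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rational subspace $Y\subset V$ put $\Fcal_Y=\{t\in\Fcal:W\cdot\gamma_t=Y\}$. These sets form a countable measurable partition of $\Fcal$. Let $\theta=(2\kappa K)^{-1}$. As $\kappa\le S^d$, we have $\theta\ge K^{-\star}$. Call a box $B$ \emph{dense} if
\[
\mu(\Fcal_Y\cap B)\ge\theta\mu(B)\quad\text{for some }Y .
\]
If $\Omega$ is dense, then (1) holds. We assume that it is not.

\textsc{Step 1: Stopping.}
By the Lebesgue density theorem for the partitions into boxes, almost every point of $\Fcal$ lies in a dense box, and so in a maximal one. The maximal dense boxes are disjoint up to null sets. For each of them choose a subspace $Y_B$ with $\mu(\Fcal_{Y_B}\cap B)\ge\theta\mu(B)$. The parent of $B$ is not dense, so $\mu(\Fcal_{Y_B}\cap B)\le\kappa\theta\mu(B)$. Therefore the union
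\[
\Fcal^*=\bigcup_B\,(\Fcal\cap B)\setminus\Fcal_{Y_B}
\]
over the maximal dense boxes has measure at least $K^{-1}-\kappa\theta=(2K)^{-1}$.

\textsc{Step 2: Extrapolation in a box.}
Fix a maximal dense box $B$, and write $Y=Y_B$ and $w=w_Y$. For a place $q\in\Sigma$ and a polynomial $P$ over $\Q_q$ of degree at most $D$, put
\[
F(t)=c(w\cdot\phi(t)),\qquad F_P(t)=\norm{\iota_P(w\cdot\phi_q(t))}_q\prod_{p\ne q}\norm{w\cdot\phi_p(t)}_p .
\]
Both are products of the kind considered in Lemma~\ref{lem:remez}.

For $t\in\Fcal\cap B$ let $W_t=Y\cdot\gamma_t^{-1}$. By \eqref{eq:unit}, the vector $w\cdot\phi(t)=(w\cdot\gamma_t^{-1})\cdot b_t$ is a unit multiple of $w_{W_t}\cdot b_t$. Since $|b_t|\le S$, this and \eqref{eq:wedge} give
\begin{equation}\label{eq:F}
S^{-\star}\height(W_t)\le F(t)\le S^\star\height(W_t),\qquad F_P(t)=\norm{P|_{W_t\cdot b_{t,q}}}\,F(t).
\end{equation}
For $t\in\Fcal_Y\cap B$ we have $W_t=W$, so admissibility gives $F(t)\le K^\star$ and $F_P(t)\le K^\star\norm P_\Ecal$. This set has relative measure at least $\theta$ in $B$. By Lemma~\ref{lem:remez}, both bounds hold on all of $B$, with larger exponents. We substitute them in \eqref{eq:F} and use $\height(W_t)\ge1$. It follows that for every $t\in\Fcal\cap B$, and all $q$ and $P$,
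\begin{equation}\label{eq:Wt}
\height(W_t)\le K^\star,\qquad\norm{P|_{W_t\cdot b_{t,q}}}\le K^\star\norm P_\Ecal .
\end{equation}

\textsc{Step 3: Enlarging $W$.}
For $t\in\Fcal^*$ the subspace $W_t$ has the same dimension as $W$ and is different from $W$. By \eqref{eq:Wt} and Lemma~\ref{lem:height}, it contains an integral vector of norm at most $K^\star$ that is not in $W$. There are at most $K^\star$ such vectors in $V$. Hence a single vector $a\notin W$ serves for all $t$ in a set $\Fcal'\subset\Fcal^*$ with $\mu(\Fcal')\ge K^{-\star}$. Put $W'=W+\Q a$. Its height is at most $K^\star$.

It remains to check \eqref{eq:adm}. Write $a'\in W'\otimes\Q_p$ as $a'=a_0+\lambda a$ with $a_0\in W\otimes\Q_p$. Then $a'\wedge w_W=\lambda\,a\wedge w_W$. The vector $a\wedge w_W$ is integral, nonzero, and of Euclidean norm at most $K^\star$, so its norm at $p$ is at least $K^{-\star}$. Thus $|\lambda|_p$ and $\norm{a_0}_p$ are at most $K^\star\norm{a'}_p$. For $t\in\Fcal'$, apply \eqref{eq:adm} to $a_0$ and \eqref{eq:Wt} to $a$. This gives
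\[
|P(a'\cdot b_{t,p})|\le K^\star\norm{a'}\,\norm P_\Ecal\le K^\star\norm{a'\cdot b_{t,p}}\,\norm P_\Ecal .
\]
So $(W',\Fcal')$ is $K^\star$-admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subspace}]
Let $W=\Q\,\ev(1)$. The line $W\cdot b_{t,p}$ is spanned by $\ev(b_{t,p})$, which has a coordinate equal to $1$. Hence $(W,\Ecal)$ is $S^\star$-admissible. Apply Lemma~\ref{lem:step} repeatedly. Its second alternative can occur at most $\dim V\le\star$ times. So the first alternative is reached, with a pair that is still $S^\star$-admissible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Constructing the group}
Take $(W,\Fcal)$ from Proposition~\ref{prop:subspace}. Let $\Lbf$ be the identity component of the stabilizer of $W$ in $\SL_N$, and set
\[
\Mbf=\Lbf^\Hcal,\qquad\Xcal=\Xcal(\Lbf).
\]
Let $(a_j)$ be a basis of $W$ as in Lemma~\ref{lem:height}(i). The Lie algebra $\lfrak$ is the kernel of the map $y\mapsto((a_j\cdot y)\wedge w_W)_j$ on $\mathfrak{sl}_N$. So $\height(\Lbf)\le S^\star$, and by Lemma~\ref{lem:classH} also $\height(\Mbf)\le S^\star$.

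For $s,t\in\Fcal$ the element $\gamma_t\gamma_s^{-1}$ stabilizes $W$. Let $\ell$ be the least odd prime outside $\Sigma$; it is bounded in terms of $\#\Sigma$. Replacing $\Fcal$ by a subset of measure at least $S^{-\star}$, we may assume that $\gamma_t$ is constant modulo $\ell$. Then $\gamma_t\gamma_s^{-1}\in\Lbf$ for all $s,t\in\Fcal$, by Lemma~\ref{lem:cong}.

The next lemma removes the torus $\Lbf/\Mbf$. Counting lattice points in the torus would lose a logarithm of the size of the $\gamma_t$, which is not controlled by $S$. We use the product formula instead.

\begin{lemma}\label{lem:torus}
There is a set $\Ecal'\subset\Fcal$ with $\mu(\Ecal')\ge S^{-\star}$ such that $\gamma_t\gamma_{t'}^{-1}\in\Mbf$ for all $t,t'\in\Ecal'$.
\end{lemma}

\begin{proof}
Fix $s\in\Fcal$, and put $h_t=\gamma_t\gamma_s^{-1}\in\Lbf(\Z_\Sigma)$ for $t\in\Fcal$. Each $\chi(h_t)$ with $\chi\in\Xcal$ is a product of eigenvalues of $h_t$, so it and its inverse are integral over $\Z_\Sigma$. Since $\Xcal$ is Galois stable, the polynomial
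\[
Q_t(x)=\prod_{\chi\in\Xcal}(x-\chi(h_t))
\]
has coefficients in $\Z_\Sigma$, and its constant term is a unit. Fix an embedding $\overline\Q\to\overline\Q_p$ for each $p\in\Sigma$. Then
\begin{equation}\label{eq:product}
\prod_{p\in\Sigma}\prod_{\chi\in\Xcal}|\chi(h_t)|_p=1 .
\end{equation}

For each $\chi\in\Xcal$ choose an invariant subspace $Y\subset\overline\Q^N$ that gives rise to it. Let $x_{\chi,p}$ be a vector of norm one in the top exterior power of $Y\otimes\overline\Q_p$. Consider the polynomials
\[
f_{\chi,p}(t)=x_{\chi,p}\cdot\gamma_s\phi_p(t).
\]
For $t\in\Fcal$ we have $\gamma_s\phi(t)=h_t^{-1}b_t$, and therefore
\begin{equation}\label{eq:fchi}
S^{-\star}|\chi(h_t)|_p^{-1}\le\norm{f_{\chi,p}(t)}\le S^\star|\chi(h_t)|_p^{-1}.
\end{equation}
By \eqref{eq:product}, the product of all the $\norm{f_{\chi,p}(t)}$ is at most $S^\star$ on $\Fcal$. Lemma~\ref{lem:remez} gives
\[
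\prod_{\chi,p}\sup_\Omega\norm{f_{\chi,p}}\le S^\star .
\]
Taking $t=s$ in \eqref{eq:fchi} shows that each factor is at least $S^{-\star}$. So each factor is at most $S^\star$. Now \eqref{eq:fchi} gives $|\chi(h_t)|_p\ge S^{-\star}$ for all $\chi,p$ and all $t\in\Fcal$. Then \eqref{eq:product} gives $|\chi(h_t)|_p\le S^\star$.

The coefficients of $Q_t$ are thus elements of $\Z_\Sigma$ of absolute value at most $S^\star$ at every place of $\Sigma$. There are at most $S^\star$ such elements. Hence the tuple $(\chi(h_t))_{\chi\in\Xcal}$ takes at most $S^\star$ values, and it is constant on a set $\Ecal'$ of measure at least $S^{-\star}$. For $t,t'\in\Ecal'$ the element $\gamma_t\gamma_{t'}^{-1}=h_th_{t'}^{-1}$ lies in $\bigcap_\chi\ker\chi$ and is congruent to $1$ modulo $\ell$. It belongs to $\Mbf$ by Lemmas~\ref{lem:classH} and~\ref{lem:cong}.
\end{proof}

\subsection{Completion of the proof}
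Fix $t_0\in\Ecal'$ and let $\psi=\gamma_{t_0}\phi$. Then $b_t=\gamma_t\gamma_{t_0}^{-1}\psi(t)$, so (1) follows from Lemma~\ref{lem:torus}.

Fix $p\in\Sigma$. We drop it from the notation, writing $\psi$, $b_t$, $\xi_i$ for the components at $p$. Let $w$ be a vector fixed by $\Mbf$ in one of our representations. By (1),
\begin{equation}\label{eq:fixed}
w\cdot\psi(t)=w\cdot b_t\qquad(t\in\Ecal').
\end{equation}
Lemma~\ref{lem:remez} then shows that
\begin{equation}\label{eq:bounded}
\norm{w\cdot\psi(t)}\le S^\star\norm w,\qquad\norm{\partial_i(w\cdot\psi)(t)}\le S^\star\norm w\qquad(t\in\Omega).
\end{equation}
Since $\Mbf$ has no characters, it fixes both $v_M$ and $w_W$. Taking $w=v_M$ gives the first bound in (2).

\subsubsection*{The velocities}
Let $V_0$ be the space of $\Mbf$-fixed vectors in $\wedge^{\dim W}V\oplus\wedge^\bullet\Q^N$. It is the common kernel of a basis of the Lie algebra of $\Mbf$. By Lemma~\ref{lem:height} it has an integral basis $(w_j)$ with norms at most $S^\star$.

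We claim that the integral linear map $J(y)=(w_j\cdot y)_j$ on $\mathfrak{sl}_N$ has kernel exactly the Lie algebra of $\Mbf$. Indeed, let $J(y)=0$. As $w_W\in V_0$, we get $y\in\lfrak$. The top exterior power of every $\Lbf$-invariant subspace of $\overline\Q^N$ lies in $V_0\otimes\overline\Q$, so $\mathrm d\chi(y)=0$ for all $\chi\in\Xcal$. The claim follows from Lemma~\ref{lem:classH}.

For $t\in\Ecal'$, equation \eqref{eq:fixed} gives
\[
\partial_i(w_j\cdot\psi)(t)=(w_j\cdot b_t)\cdot\xi_i(t)=\big(w_j\cdot\Ad(b_t)\xi_i(t)\big)\cdot b_t .
\]
By \eqref{eq:bounded} we obtain $\norm{J(\Ad(b_t)\xi_i(t))}\le S^\star$. Lemma~\ref{lem:height}(ii) and \eqref{eq:wedge} yield $\norm{\Ad(b_t)\xi_i(t)\wedge v_M}\le S^\star$. Applying $\Ad(b_t^{-1})$ and using \eqref{eq:fixed} once more, we find
\[
\norm{\xi_i(t)\wedge\eta_M(\psi(t))}\le S^\star\qquad(t\in\Ecal').
\]
The vector on the left is a polynomial in $t$ of bounded degree, because $\phi^{-1}$ is the adjugate of $\phi$. Lemma~\ref{lem:remez} extends the bound to $\Omega$. This proves (2).

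\subsubsection*{The polynomials}
Let $P$ be as in (3). For $t\in\Ecal'$ we combine \eqref{eq:fixed}, \eqref{eq:wedge} and \eqref{eq:adm} to get
\[
\norm{\iota_P(w_W\cdot\psi(t))}=\norm{P|_{W\cdot b_t}}\,\norm{w_W\cdot b_t}\le S^\star\norm P_\Ecal .
\]
By Lemma~\ref{lem:remez} the left side is at most $S^\star\norm P_\Ecal$ for all $t\in\Omega$. Now let $b=m\psi(t)$ with $m\in\Mbf(\Q_p)$ and $t\in\Omega$. Then $w_W\cdot\psi(t)=w_W\cdot b$, and this vector has norm at least $(2|b|)^{-\star}$. By \eqref{eq:wedge},
\[
\norm{P|_{W\cdot b}}\le(S|b|)^\star\norm P_\Ecal .
\]
The space $W\cdot b$ contains $\ev(1)\cdot b$, where $P$ takes the value $P(b)$. For $y$ in the Lie algebra of $\Mbf(\Q_p)$ it also contains $(\ev(1)\cdot y)\cdot b$, where $P$ takes the value $\mathrm dP_b(yb)$. If $\norm y\le1$, both vectors have norm at most $(2|b|)^\star$. This proves (3), and with it Theorem~\ref{thm:main}. \qed

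\section{Proof of the closing lemmas}\label{sec:closing}

From now on $\Sigma=\{\infty\}$. We need two results from the literature. The first is the quantitative non-divergence theorem in the case of polynomial maps.

\begin{theorem}[{\cite[Thm.~5.2]{KM}}]\label{thm:KM}
There are $C,\alpha>0$, depending only on $N,D,d$, with the following property. Let $\phi\colon[-1,1]^d\to\SL_N(\R)$ be polynomial of degree at most $D$, and let $0<\varepsilon\le\varrho\le1/N$. Assume that $\norm{w\cdot\phi(0)}\ge\varrho$ for all $j$ and all nonzero $w\in\wedge^j\Z^N$. Then
\[
\mu\{t:\Z^N\phi(t)\text{ has a nonzero vector shorter than }\varepsilon\}\le C(\varepsilon/\varrho)^\alpha .
\]
\end{theorem}

\begin{lemma}[{\cite[Lemma~2.3]{LMMSW}}]\label{lem:degree}
There is $D_0$, depending only on $N$, such that every group in $\Hcal$ is the zero set in $\Mat_N$ of rational polynomials of degree at most $D_0$.
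\end{lemma}

\subsection{Proof of Theorem~\ref{thm:poly}}
We may increase $D$ so that $D\ge\max\{N,D_0\}$.

\textsc{Step 1: Bounded representatives.}
Since $|g|\le S$, Theorem~\ref{thm:KM} applies with $\varrho=S^{-\star}$. As $\mu(\Ecal)\ge S^{-1}$, there is $s\in\Ecal$ such that the nonzero vectors of $\Z^N\phi(s)$ have length at least $S^{-\star}$. By Minkowski's second theorem this lattice has a basis of vectors of length at most $S^\star$. In other words, $|\sigma\phi(s)|\le S^\star$ for some $\sigma\in\SL_N(\Z)$.

For $t\in\Ecal$ write $h_{st}=\phi(s)^{-1}\gamma_{st}\phi(t)$ with $\gamma_{st}\in\Gamma$. We take $\gamma_{st}$ to be the first suitable element in an enumeration of $\Gamma$, so that it is measurable in $t$. Put $\gamma_t=\sigma\gamma_{st}$. Then
\[
b_t=\gamma_t\phi(t)=\sigma\phi(s)h_{st},\qquad|b_t|\le S^\star .
\]
Theorem~\ref{thm:main}, with $S^\star$ in place of $S$, provides $\Mbf_0$, $\Ecal'$ and $\psi=\gamma\phi$, where $\gamma=\gamma_{t_0}\in\sigma\Gamma$. Let $\Mbf=\gamma^{-1}\Mbf_0\gamma$. Then $\eta_M(\phi(t))=\pm\eta_{M_0}(\psi(t))$, and (1) follows from Theorem~\ref{thm:main}(2).

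\textsc{Step 2: $\Mbf$ is contained in $\G$.}
Let $f$ be a polynomial of degree at most $D_0$ vanishing on $\G$. The polynomial $x\mapsto f(\sigma^{-1}x)$ vanishes at every $b_t$. By Theorem~\ref{thm:main}(3) it vanishes on $M_0\psi(0)=\gamma Mg$. Lemma~\ref{lem:degree} gives $\sigma^{-1}\gamma Mg\subset G$, and so $M\subset G$. As $M$ is Zariski dense in $\Mbf$, we have $\Mbf<\G$.

\textsc{Step 3: Proof of (2).}
Let $y'\in\hfrak$ have norm at most one, and let $\omega$ be a linear form on $\Mat_N(\R)$ of norm one that vanishes on $\hfrak$. We have to bound the linear form $\Lambda(y)=\omega([y,y'])$ on $\Ad(g^{-1})\mfrak$. Fix $t\in\Ecal'$, and let $P$ be a polynomial of degree at most $N$ with
\[
P(x)=\omega\big(\Ad(b_t^{-1}x)y'\big)\qquad(x\in\SL_N(\R)).
\]
For $t'\in\Ecal$ we have $b_t^{-1}b_{t'}=h_{st}^{-1}h_{st'}$, and
\[
\metric(\Ad(h_{st'})\hfrak,\Ad(h_{st})\hfrak)\le2\delta .
\]
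The distance $\metric$ dominates the largest principal angle between two subspaces. So $\Ad(h_{st'})y'$ is within $S^\star\delta$ of $\Ad(h_{st})\hfrak$. Applying $\Ad(h_{st}^{-1})$ shows that $|P(b_{t'})|\le S^\star\delta$.

By Theorem~\ref{thm:main}(1), we have $b_t\in M_0\psi(t)$ and $\Ad(b_t^{-1})\mfrak_0=\Ad(\phi(t)^{-1})\mfrak$. For a unit vector $y$ in this space, Theorem~\ref{thm:main}(3) gives
\[
|\Lambda(y)|=|\mathrm dP_{b_t}(b_ty)|\le S^\star\delta ,
\]
because $b_ty=(\Ad(b_t)y)b_t$ and $\norm{\Ad(b_t)y}\le S^\star$. By (1) and \eqref{eq:wedge},
\[
\norm{\iota_\Lambda\eta_M(\phi(t))}\le S^\star\delta\qquad(t\in\Ecal').
\]
Lemma~\ref{lem:remez} extends this to $t=0$. Since $\norm{\eta_M(g)}\ge S^{-\star}$, equation \eqref{eq:wedge} shows that $\Lambda$ has norm at most $S^\star\delta$ on $\Ad(g^{-1})\mfrak$. This is (2).

\textsc{Step 4: Proof of (3).}
By (1) and Lemma~\ref{lem:remez}, the derivatives of $t\mapsto\eta_M(\phi(t))$ are at most $S^\star$. So if $A$ is large enough, the bound $\norm{\eta_M(\phi(t))}\ge S^{-\star}$ persists for $\norm t\le S^{-A}$. Fix such a $t$. For $r\in[0,1]$ let $\zeta(r)=\sum_it_i\xi_i(rt)$, and let $\zeta^\perp(r)\in\gfrak$ be its component orthogonal to $\Ad(\phi(rt)^{-1})\mfrak$. By (1) and \eqref{eq:wedge} we have $\norm{\zeta^\perp(r)}\le S^\star\norm t$.

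Let $k(r)\in G$ solve $k'=k\zeta^\perp$ with $k(0)=1$. For $A$ large, $\norm{k(1)-1}\le S^\star\norm t$. The curve $x(r)=\phi(rt)k(r)^{-1}$ starts at $g$ and satisfies
\[
x'x^{-1}=\Ad(\phi(rt))(\zeta-\zeta^\perp)\in\mfrak .
\]
It therefore stays in $Mg$, and (3) holds with $k_t=k(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:one} and Corollary~\ref{cor:general}}
The trajectory $\phi(t)=gu_{Tt}$ has degree less than $N$ and velocity $Tz$. Theorem~\ref{thm:poly}, with $S^2$ in place of $S$, gives (1)--(3) of Theorem~\ref{thm:one}. If $\Mbf$ is trivial, then (1) says that $1\le S^AT^{-1}$. If $\Mbf=\G$, then (2) says that $\Delta(\gfrak,\hfrak)\le S^A\delta$. This proves Theorem~\ref{thm:one}.

Suppose that the second alternative of Corollary~\ref{cor:general} fails for a polynomial $P$; in particular $\norm P_G>0$. Apply Theorem~\ref{thm:main}, with $S^2$ and with degree $\max\{D,N,D_0\}$, to the same trajectory and to the representatives $b$ given by this failure. Steps 1 and 2 above, with $\sigma=1$, produce $\Mbf<\G$ satisfying Theorem~\ref{thm:one}(1). If $\Mbf=\G$, then $M_0\psi(0)=G$, and Theorem~\ref{thm:main}(3) gives $\norm P_G\le S^\star S^{-A}\norm P_G$. This is impossible for $A$ large. So $\Mbf$ is proper. \qed

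\subsection{Comparison with the earlier closing lemma}\label{sec:compare}
In \cite[Thm.~1.1]{LMMSW} the initial point lies in a compact set $X_\tau$, and $T>R>E\tau^{-A_1}$. Conditions (a) and (b) are assumed with $R^{1/A_1}$ in place of $S$ and with $\delta=R^{-1}$. By \cite[Lemma~2.8]{LMMS}, such a point has a representative with $|g|\le E_\G\tau^{-F}$, where $F$ depends only on $N$ and $E_\G$ only on $\Gamma\backslash G$.

Let $\hfrak$ be any subspace that is not an ideal, and take $S=R^{1/(2A)}$. If $A_1$ and $E$ are large enough and $E>\Delta(\gfrak,\hfrak)^{-2}$, then Theorem~\ref{thm:one} applies, with $T>S^A$ and $\Delta(\gfrak,\hfrak)>S^A\delta$. So the first alternative of \cite[Thm.~1.1]{LMMSW} always holds, and with $T^{-1}$. For semisimple $\gfrak$, ideals are isolated among subalgebras \cite[Lemma~3.3]{LMMSW}. By compactness $\Delta(\gfrak,\hfrak)$ is then bounded below over all subalgebras that are not ideals, so $E$ can be chosen independently of such $\hfrak$.

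In \cite[Thm.~1.2]{LMMSW} one is given a basis $z_1,\dots,z_d$ of the Lie algebra of a unipotent group, the box $\mathsf B=\{\sum t_iz_i:|t_i|\le1\}$, and an expanding linear map $\lambda$. The standing assumption there, after taking inverses, reads
\[
\exp(\lambda^k\mathsf B)\exp(\lambda^{k+1-k_0}\mathsf B)\subset\exp(\lambda^{k+1}\mathsf B)\qquad(k\ge k_0).
\]
Apply Theorem~\ref{thm:poly} to $\phi(t)=g\exp(\lambda^k\sum t_iz_i)$. Let $t\in[-1,1]^d$ and $y\in\lambda^{k+1-k_0}\mathsf B$. Then $\phi(t)\exp(ry)=\phi(t(r))$, where $t(r)$ is a polynomial curve in $\R^d$ of bounded degree that is $O(1)$ for $|r|\le1$. Hence $y=\sum_it_i'(0)\xi_i(t)$ with $t_i'(0)=O(1)$. By Theorem~\ref{thm:poly}(1) and homogeneity in $y$,
\[
\norm{z_i\wedge\eta_M(\phi(t))}=O\big(S^A\norm{\lambda^{-k}z_i}\big).
\]
The implied constants depend on $N$, $\lambda$, $k_0$ and the basis. This bound decays exponentially in $k$, and it forces $\Mbf$ to be nontrivial once it is less than $\norm{z_i}$. Again no second alternative is needed.

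\subsection{Two examples}
We write $E_{ij}$ for the matrix units.

\begin{example}[The exponent of $T$]\label{ex:T}
Let $\G=\SL_2$, $\Gamma=\SL_2(\Z)$, $z=E_{12}$ and $\hfrak=\R z$. For $T\ge4$ take $g=1+T^{-1}E_{21}$ and $\Ecal=[0,T]$. For $t\in\Ecal$ put $n=\lfloor t/(1+t/T)\rfloor$. The matrix
\[
b_t=u_{-n}gu_t=\begin{pmatrix}1-n/T&t-n(1+t/T)\\ 1/T&1+t/T\end{pmatrix}
\]
has entries at most $2$ in absolute value. So $h_{st}=b_s^{-1}b_t$ is bounded, with lower left entry $O(1/T)$. Conditions (a) and (b) hold with $S$ an absolute constant and $\delta=O(1/T)$.

A nontrivial proper subgroup $\Mbf\in\Hcal$ is the stabilizer of a primitive row vector $(a,c)\in\Z^2$. With $a'=a+c/T$,
\[
\eta_M(g)=\pm\begin{pmatrix}a'c&c^2\\-a'^2&-a'c\end{pmatrix},\qquad\norm{z\wedge\eta_M(g)}\ge\max\{a'^2,|a'c|\}.
\]
Suppose that $\norm{\eta_M(g)}\le T^2/4$, so that $|c|\le T/2$. If $a\ne0$, then $a'^2\ge1/4$. If $a=0$, then $|a'c|=1/T$. In both cases $\norm{z\wedge\eta_M(g)}\ge1/T$, and the same is true for the trivial group. Hence $T^{-1}$ in Theorem~\ref{thm:one} cannot be replaced by $o(T^{-1})$.
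\end{example}

\begin{example}[The condition on $\hfrak$]\label{ex:h}
Let $\G=\SL_2\ltimes\mathbb G_a^2<\SL_3$ consist of the matrices with last row $(0,0,1)$. This group is perfect, and $\mathfrak r=\mathrm{rad}(\gfrak)$ is spanned by $E_{13}$ and $E_{23}$. Let $\Gamma=\G(\Z)$ and $z=E_{12}$. For $0<\varepsilon<1$ put
\[
\hfrak_\varepsilon=\R E_{13}+\R(E_{23}+\varepsilon E_{12}).
\]
This is an abelian subalgebra, and $\hfrak_\varepsilon+\mathfrak r$ is not an ideal. We have $\metric(\hfrak_\varepsilon,\mathfrak r)\le\varepsilon$. Bracketing with $E_{21}$ shows that $\Delta(\gfrak,\hfrak_\varepsilon)\ge\varepsilon$.

The conjugates of $z$ span $\gfrak$. So for almost every $g\in G$ we have $z\wedge\eta_M(g)\ne0$ for all proper subgroups $\Mbf<\G$ of class $\Hcal$. By the pointwise ergodic theorem, for almost every $g$ there is also a compact set $\mathsf K\subset G$ such that $\Ecal=\{t\in[-T,T]:gu_t\in\Gamma\mathsf K\}$ has measure at least $T$ for all large $T$. Fix $g$ with both properties. For $s,t\in\Ecal$ we can choose $h_{st}\in\mathsf K^{-1}\mathsf K$. These elements preserve $\mathfrak r$, so they move $\hfrak_\varepsilon$ by at most $C\varepsilon$. Thus (a) and (b) hold with
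\[
\delta=C\varepsilon\le C\Delta(\gfrak,\hfrak_\varepsilon),
\]
where $C$ and $S$ are independent of $T$ and $\varepsilon$.

Only finitely many $\Mbf$ have $\norm{\eta_M(g)}$ below a given bound. Therefore, for large $T$, no proper subgroup satisfies Theorem~\ref{thm:one}(1). So the condition $\Delta(\gfrak,\hfrak)>S^A\delta$ cannot be weakened by more than the power of $S$.

Finally, fix a large $R$, take $\varepsilon=1/(CR)$, and let $T\to\infty$. The hypotheses of \cite[Thm.~1.1]{LMMSW} then hold if its constant $E$ is independent of $\hfrak$. Its first alternative fails by the previous paragraph. Its second fails because $z$ is orthogonal to $\mathfrak r$. So for this group $E$ must depend on $\hfrak$.
\end{example}

\end{document}
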